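# Omega-categories and chain complexes without loop-freeness

Claude

*Autonomous unpublished manuscript*

Classification: 18N30

## Abstract

Steiner's adjunction between strict omega-categories and augmented directed complexes restricts to an equivalence on complexes with loop-free unital bases, and the omega-categories concerned are free. We determine the largest class of free omega-categories on which the adjunction is an equivalence. The corresponding complexes are characterised by the existence of least cells and by three conditions on inequalities between chains; they need be neither loop-free nor unital. In particular we obtain a necessary and sufficient condition for the omega-category of a complex to be freely generated by its atoms. The resulting class is strictly larger than Forest's class of torsion-free complexes. Deciding whether a finite unital complex belongs to it is coNP-complete, already in dimension two.

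## 1. Introduction

The subject of this paper is the description of strict $\omega$-categories by chain complexes. In [12], Steiner constructs a functor $\lambda$ from $\omega$-categories to augmented directed complexes, with a right adjoint $\nu$. His main theorem [12, Theorem 5.11] makes these functors an equivalence between $\omega$-categories with loop-free atomic bases and complexes with loop-free unital bases. These $\omega$-categories are free, in the sense of computads or polygraphs. Weaker sufficient conditions for freeness have since been found by Forest [6] and, for a related construction, by Hadzihasanovic and Kessler [7]. Forest has also shown that Street's original axioms for parity complexes [13] are not sufficient.

We give conditions which are necessary as well as sufficient. Unitality is replaced by the requirement that each basis element be the top term of a least cell; such bases are called quasi-unital. Loop-freeness is replaced by a property called coherence. Roughly, this says that every cell of certain simple kinds contains a basis element which can be applied first, and that any two choices of first element are linked by pairs which can be applied simultaneously.

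The main theorem, Theorem 5.9, extends Steiner's equivalence to complexes with coherent quasi-unital bases. It also shows that the extension contains every free $\omega$-category $C$ for which the unit $C\to\nu\lambda C$ is invertible, so that no further extension among free $\omega$-categories is possible. A companion statement treats $\omega$-categories which have a basis but need not be free.

Section 2 recalls the adjunction, and Sections 3 and 4 introduce the bases on its two sides, with examples. Section 5 contains the main theorem. Section 6 simplifies the criterion for unital bases, Section 7 compares it with earlier results, and Section 8 determines its computational complexity.

## 2. The adjunction

In this section we fix notation, following [12], and introduce an ordering for use in inductions.

An $\omega$-category $C$ is regarded as a single set with source and target operators $d^-_n,d^+_n$ and compositions $\#_n$. The composite $x\#_ny$ is defined when $d^+_nx=d^-_ny$. The elements fixed by $d^\pm_n$ form a sub-$\omega$-category $C_n$, and they are the identities for $\#_n$. Every element $x$ lies in some $C_n$, and the least such $n$ is written $\dim x$.

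**Definition 2.1.** A *proper factorisation* of $x$ is a triple $(y,m,z)$ with $x=y\#_mz$ and $y,z\notin C_m$.

An augmented directed complex $K$ is a nonnegatively graded chain complex with an augmentation $\varepsilon$ and distinguished submonoids $K^*_n\subset K_n$. A *basis* is a graded set $B$ which freely generates the groups $K_n$ and generates the submonoids $K_n^*$. The dimension of $b\in B$ is written $|b|$. Linear combinations of basis elements are ordered coefficientwise, with greatest lower bound $\wedge$. The coefficient of $q\in B$ in a combination $c$ is written $c(q)$. The positive and negative parts of $\partial c$ are $\partial^+c$ and $\partial^-c$.

Let $\mu K$ be the group of finitely non-zero sequences $x=(x^-_0,x^+_0,x^-_1,x^+_1,\ldots)$ with $x^\alpha_n\in K_n$ and $\partial x^\alpha_{n+1}=x^+_n-x^-_n$. It is an $\omega$-category under
$$d^\alpha_nx=(x^-_0,x^+_0,\ldots,x^-_{n-1},x^+_{n-1},x^\alpha_n,x^\alpha_n,0,0,\ldots),\qquad y\#_mz=y+z-d^+_my.$$
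We put $(\mu K)_{-1}=0$. The sequences with $x^\alpha_n\in K^*_n$ and $\varepsilon x^\alpha_0=1$ form a sub-$\omega$-category $\nu K$, whose members we call *cells*.

The group $(\lambda C)_n$ has generators $[x]_n$ for $x\in C_n$ and relations $[y\#_mz]_n=[y]_n+[z]_n$ for $m<n$. The same elements generate $(\lambda C)^*_n$. One has $\partial[x]_{n+1}=[d^+_nx]_n-[d^-_nx]_n$ and $\varepsilon[x]_0=1$. By [12, Theorem 2.11], $\lambda$ is left adjoint to $\nu$, with unit $\eta$ and counit $\pi$ given by
$$(\eta x)^\alpha_n=[d^\alpha_nx]_n,\qquad \pi[x]_n=x^-_n=x^+_n.$$

Suppose that $K$ has a basis. Since $(y\#_mz)^\alpha_n=y^\alpha_n+z^\alpha_n$ for $n>m$, a composite of cells $y\#_mz$ lies in $(\nu K)_p$, where $p\ge m$, if and only if both factors do.

**Definition 2.2.** The *top term* of a non-zero element $x\in\mu K$ of dimension $n$ is the non-zero chain $x^-_n=x^+_n$. We write $y\prec x$ if $x-y$ is non-zero and has positive top term.

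**Proposition 2.3.** *The relation $\prec$ is a well-founded strict partial ordering on $\nu K$. One has $y\prec x$ if $\dim y<\dim x$, and also if $y$ is a factor in a proper factorisation of $x$.*

*Proof.* A sum of two elements with positive top terms has a positive top term, so $\prec$ is transitive. Assign to a cell $x$ the sequence whose $n$th entry is the sum of the coefficients of $x^-_n$. Finitely non-zero sequences of nonnegative integers are well-ordered by comparison at the last place where they differ, and the assignment is strictly increasing. Hence $\prec$ is well-founded.

If $\dim y<\dim x$, then $x-y$ has the same top term as $x$. If $(y,m,z)$ is a proper factorisation of $x$, then $x-y$ has the same top term as $z$, and $x-z$ has the same top term as $y$. ∎

## 3. Bases for augmented directed complexes

We now state the conditions which replace unitality and loop-freeness. Throughout the section $K$ has a basis $B$.

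**Definition 3.1.** An *atom* for $b\in B$ is a cell $\langle b\rangle$ with top term $b$ such that $\langle b\rangle\prec x$ for every other cell $x$ with top term $b$. The basis is *quasi-unital* if every basis element has an atom.

Atoms are unique when they exist. In [12] the element $\langle b\rangle\in\mu K$ is instead defined by $\langle b\rangle^\alpha_{|b|}=b$ and $\langle b\rangle^\alpha_n=\partial^\alpha\langle b\rangle^\alpha_{n+1}$ for $n<|b|$, and the basis is called *unital* if these elements are cells. In that case $\langle b\rangle^-_n$ and $\langle b\rangle^+_n$ are non-zero and satisfy $\langle b\rangle^-_n\wedge\langle b\rangle^+_n=0$ for $n<|b|$.

For a unital basis the two definitions agree. Indeed, let $x$ be another cell with top term $b$, and let $w\in K_n$ be the top term of $x-\langle b\rangle$. Then $n<|b|$ and $w+\langle b\rangle^\alpha_n\ge0$ for both signs, so $w>0$. Thus unital bases are quasi-unital.

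Assume from now on that $B$ is quasi-unital. The $0$-dimensional basis elements then have augmentation $1$. By successive subtraction of top terms, the atoms of dimension at most $r$ form a basis for the group $(\mu K)_r$.

**Definition 3.2.** For $r\ge-1$, the *$r$-content* of $x\in\mu K$ is the unique combination $\kappa_rx=\sum_{|b|>r}m_bb$ such that
$$x\equiv\sum_{|b|>r} m_b\langle b\rangle \pmod{(\mu K)_r}.$$

For $r\ge0$ the definition gives
$$\kappa_{r-1}x=\kappa_rx+\Bigl(x^-_r-\sum_{|b|>r}m_b\langle b\rangle^-_r\Bigr).\tag{1}$$
We will also use the following facts without comment.

- If $m\le r$, then $\kappa_r(y\#_mz)=\kappa_ry+\kappa_rz$.
- If $\kappa_ry<\kappa_rx$, then $y\prec x$.
- An element $x$ is determined by $\kappa_rx$ and $d^-_rx$, because $d^-_r$ is additive and fixes $(\mu K)_r$.

**Definition 3.3.** A cell $x$ is *$r$-simple*, where $r\ge-1$, if $\kappa_{r+1}x$ is zero or a basis element. The least such $r$ is the *index* of $x$. A cell $x$ is *$r$-double*, where $r\ge0$, if $\kappa_rx\ge0$ and $\kappa_{r+1}x=a+b$ for distinct basis elements $a,b$ with $\min\{|a|,|b|\}=r+2$.

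The index extends the decomposition index of [12].

**Proposition 3.4.** *If $x$ is $r$-simple, then $\kappa_rx\ge0$. The cells of index $-1$ are the atoms. If $x$ has index $r\ge0$, then $\kappa_rx$ is a sum of at least two basis elements.*

*Proof.* We use (1). If $\kappa_{r+1}x=0$, then $\kappa_rx=x^-_{r+1}\ge0$. If $\kappa_{r+1}x=b$, then $x$ has top term $b$. The chain $x^-_{r+1}-\langle b\rangle^-_{r+1}$ is then zero or the top term of $x-\langle b\rangle$, so it is nonnegative.

In particular a $(-1)$-simple cell is a sum of atoms, and the augmentation shows that there is exactly one summand. The last statement holds because $x$ is not $(r-1)$-simple. ∎

It follows from Proposition 3.4 and (1) that, for a cell $y$, a basis element $b$ and $r\ge0$,
$$\kappa_ry=b\quad\Longrightarrow\quad\langle b\rangle^-_r\le y^-_r.\tag{2}$$

**Definition 3.5.** Let $r\ge0$ and let $x$ be a cell with $\kappa_rx\ge0$. A basis element $b$ is *$r$-initial* in $x$ if
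$$b\le\kappa_rx\quad\text{and}\quad\langle b\rangle^-_r\le x^-_r.$$
Distinct $r$-initial elements $a$ and $b$ are *concurrent* if
$$\langle a\rangle^-_r+\langle b\rangle^-_r\le x^-_r.$$

Initial elements can be split off, as in Street's excision of extremals [13] and in [12, Proposition 5.1].

**Proposition 3.6.** *Let $r\ge0$, let $x$ be a cell with $\kappa_rx\ge0$, and let $b\le\kappa_rx$ be a basis element. Then $b$ is $r$-initial if and only if $x=y\#_rz$ for cells $y,z$ with $\kappa_ry=b$. These cells are unique.*

*Proof.* Suppose that there is such a decomposition. Then $b$ is $r$-initial by (2). The $r$-content and $r$-source of $y$ are prescribed, so $y$ is unique, and the same argument then applies to $z$.

Conversely, let $b$ be $r$-initial and put
$$y=d^-_rx+\langle b\rangle-d^-_r\langle b\rangle,\qquad z=x-y+d^+_ry.$$
Then $x=y\#_rz$ in $\mu K$. Below dimension $r$ the terms of $y$ and $z$ are those of $x$. Above dimension $r$ they are sums of terms of atoms. In dimension $r$ we have $y^-_r=x^-_r$, $z^+_r=x^+_r$ and
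$$y^+_r=z^-_r=x^-_r-\langle b\rangle^-_r+\langle b\rangle^+_r\ge0.$$
The last chain has augmentation $1$ if $r=0$. Thus $y$ and $z$ are cells. ∎

**Definition 3.7.** A quasi-unital basis is *coherent* if the following conditions hold for all $r\ge0$.

**(A)** Every $r$-simple cell of dimension greater than $r$ has an $r$-initial element.

**(B)** Every $r$-double cell has an $r$-initial element.

**(C)** Any two $r$-initial elements of an $r$-simple cell are joined by a sequence of $r$-initial elements in which consecutive members are concurrent.

The basis is *deadlock-free* if (A) holds for all $r\ge0$.

We next relate coherence to loops.

**Definition 3.8.** Let $B$ be unital. Write $a\to_rb$ if $|a|,|b|>r$ and $\langle a\rangle^+_r\wedge\langle b\rangle^-_r>0$. An *$r$-loop* is a cycle of this relation. The basis is

- *loop-free* [12] if there are no $r$-loops for any $r$;
- *weakly loop-free* [3] if no $r$-loop consists entirely of $(r+1)$-dimensional elements;
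- *locally loop-free* if no $r$-loop is contained in the $r$-content of an $r$-simple or $r$-double cell.

The next lemma is a local form of results in [12, Theorem 6.2], [6] and [3].

**Lemma 3.9.** *Let $B$ be unital, and either weakly or locally loop-free. Let $r\ge0$ and let $x$ be a cell with $\kappa_rx=b_1+\cdots+b_k$, where $k\ge1$ and there is no $r$-loop among the $b_i$. Then $x$ has an $r$-initial element, and every coefficient of the chain*
$$x^-_r+\sum_i\langle b_i\rangle^+_r=x^+_r+\sum_i\langle b_i\rangle^-_r\tag{3}$$
*is at most $1$.*

*Proof.* The two sides of (3) agree because $x-\sum\langle b_i\rangle\in(\mu K)_r$. Number the $b_i$ so that $b_i\to_rb_j$ implies $i<j$, and put
$$c_j=x^-_r+\sum_{i\le j}\bigl(\langle b_i\rangle^+_r-\langle b_i\rangle^-_r\bigr).$$
For each basis element $q$, the numbers $c_j(q)$ first rise from $x^-_r(q)$ to the coefficient of $q$ in (3), and then fall to $x^+_r(q)$. Hence $c_j\ge0$. Since $\langle b_j\rangle^-_r\wedge\langle b_j\rangle^+_r=0$, we get $c_{j-1}\ge\langle b_j\rangle^-_r$. Thus $b_1$ is $r$-initial, and repeated use of Proposition 3.6 shows that each $c_j$ is a term of a cell.

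It remains to show that all coefficients in $r$-dimensional terms of cells are at most $1$. For $r=0$ this follows from the augmentation. Assume it for $r$. Under either hypothesis, the preceding paragraph applies to every cell $x$ of dimension $r+1$. It shows that the chains $\langle b_i\rangle^-_r$ have disjoint supports. They are non-zero, so the $b_i$ are distinct. This gives the assertion for $r+1$. ∎

**Proposition 3.10.** *A locally loop-free unital basis is coherent. In particular, a loop-free unital basis is coherent.*

*Proof.* Lemma 3.9 gives (A) and (B). It also shows that the chains $\langle b_i\rangle^-_r$ have disjoint supports, so any two distinct $r$-initial elements are concurrent. ∎

**Example 3.11.** This example has loops, and it has a cell in which a basis element occurs $N+1$ times, for any given $N\ge1$. Take vertices $v_0,\ldots,v_3$, edges $e_0,\ldots,e_N$ from $v_0$ to $v_1$, edges $a,b$ from $v_1$ to $v_2$, and edges $f_0,\ldots,f_N$ from $v_2$ to $v_3$. Add $2$-dimensional elements $s,t_1,\ldots,t_N$ with
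$$\partial s=b-a,\qquad\partial t_i=(e_i+a+f_i)-(e_{i-1}+b+f_{i-1}).$$
The basis is unital, and $s\to_1t_i\to_1s$.

The graph has no directed cycles, so the $1$-dimensional terms of cells are paths. If $\kappa_0x=b_1+\cdots+b_k$ with $k\ge1$, then $x^-_1$ is the sum of the non-empty paths $\langle b_i\rangle^-_1$. Exactly one of these starts at $x^-_0$, so $x$ has exactly one $0$-initial element.

Now let $x$ have top term $ms+\sum m_lt_l$. If all the $m_l$ vanish, then $s$ is the unique $1$-initial element. Otherwise the coefficients of the $e_l$ in $x^+_1-x^-_1$ force $\sum m_lt_l=t_{i+1}+\cdots+t_j$ for some $i<j$. The path $x^-_1$ is then $e_i+a+f_i$ or $e_i+b+f_i$. In the first case $m-(j-i)=x^+_1(b)\ge0$, and $s$ is the unique $1$-initial element. In the second case $t_{i+1}$ is the unique $1$-initial element.

The basis is therefore coherent. There is a cell from $e_0+a+f_0$ to $e_N+b+f_N$ with top term $(N+1)s+t_1+\cdots+t_N$.

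**Example 3.12.** Take edges $a_0,a_1,a_2$ from $v_0$ to $v_1$ and edges $b_0,b_1,b_2$ from $v_1$ to $v_2$. For $i=1,2$ add elements of dimensions $2$ and $3$ with
$$\partial s_i=\partial s'_i=a_i-a_{i-1},\qquad\partial t_i=\partial t'_i=b_i-b_{i-1},$$
$$\partial S_i=\partial S'_i=s'_i-s_i,\qquad\partial T_i=\partial T'_i=t'_i-t_i.$$
Finally add $4$-dimensional elements $P,Q$ with
$$\partial P=(S'_1+T'_2)-(S_1+T_2),\qquad\partial Q=(S'_2+T'_1)-(S_2+T_1).$$
The basis is unital, and there are no $r$-loops for $r\ne1$.

For the relation $\to_1$, the elements with subscript $1$ have no predecessors and those with subscript $2$ have no successors. We have
$$\langle P\rangle^-_1=a_0+b_1,\quad\langle P\rangle^+_1=a_1+b_2,\quad\langle Q\rangle^-_1=a_1+b_0,\quad\langle Q\rangle^+_1=a_2+b_1,$$
so the only loop is $P\to_1Q\to_1P$. The $1$-content of a $1$-simple or $1$-double cell cannot contain two $4$-dimensional elements. The basis is therefore locally loop-free and weakly loop-free, but not loop-free.

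**Example 3.13.** Take one vertex, no edges, a $2$-dimensional element $p$, and $3$-dimensional elements $a,b,c$ with $\partial a=\partial b=-p$ and $\partial c=p$. A cell is given by $x^-_2=kp$ and $x^\pm_3=la+mb+nc$, with nonnegative coefficients such that $k+n\ge l+m$. The basis is not unital. It is quasi-unital, with $\langle a\rangle^-_2=\langle b\rangle^-_2=p$ and $\langle c\rangle^-_2=0$.

For $r\le1$, every element of a nonnegative $r$-content is $r$-initial. A $0$-simple cell has at most one $0$-initial element, and distinct $1$-initial elements are always concurrent. Now let $r=2$. If $n>0$, then $c$ is initial and is concurrent with every other initial element. If $n=0$, then $k\ge l+m$, so the elements which occur are initial and concurrent. Thus the basis is coherent.

Note that when $k=l=m=n=1$ the elements $a$ and $b$ are both $2$-initial but are not concurrent.

## 4. Bases for $\omega$-categories

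We turn to generating sets for $\omega$-categories, beginning with what we need from [12, Section 4].

**Definition 4.1.** A graded subset $E$ *composition-generates* an $\omega$-category $C$ if each $C_n$ is the closure under composition of the members of $E$ of dimension at most $n$. It is a *basis* if, in addition, $e\mapsto[e]_{|e|}$ is a bijection from $E$ to a basis for $\lambda C$.

By considering a shortest expression, one sees that every element outside a composition-generating set has a proper factorisation.

**Proposition 4.2** (Steiner [12, Propositions 4.2 and 4.3]). *Suppose that $E$ composition-generates $C$.*

(i) *Every element of $C\setminus E$ can be written $\xi_1\#_s\cdots\#_s\xi_k$ with $s\ge0$ and $k\ge2$, where each $\xi_i$ is a composite of generators exactly one of which has dimension greater than $s$. At most one of these $k$ distinguished generators has dimension greater than $s+1$.*

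(ii) *The classes $[e]_n$ with $e\in E$ and $|e|=n$ generate the group $(\lambda C)_n$ and the monoid $(\lambda C)^*_n$.*

**Definition 4.3.** An $\omega$-category $C$ is *freely generated* by a graded subset $E$ if $C_0=E_0$ and each $C_n$ with $n\ge1$ is obtained from $C_{n-1}$ by freely adjoining $E_n$. Explicitly, given a morphism $f\colon C_{n-1}\to D$ and elements $g(e)\in D_n$ for $e\in E_n$ with $d^\alpha_{n-1}g(e)=f(d^\alpha_{n-1}e)$, there is a unique morphism $C_n\to D$ extending $f$ and $g$. We call $C$ *free* if it has such a subset.

We use two standard facts; see [1] and [8, Section 1.2]. First, freely adjoining $n$-dimensional elements to an $(n-1)$-category leaves the elements of lower dimension unchanged, and the result is generated under composition by the old and new elements. Second, a free generating set is a basis.

**Definition 4.4.** A basis $E$ for $C$ is *quasi-atomic* if $\eta e$ is an atom of $\nu\lambda C$ for every $e\in E$. The basis for $\lambda C$ is then quasi-unital, and $E$ is called *coherent* if that basis is coherent.

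A basis is *atomic* in the sense of [12] if $[d^-_ne]_n\wedge[d^+_ne]_n=0$ for $n<|e|$. By [12, Proposition 4.6] and the remarks after Definition 3.1, this holds exactly when $E$ is quasi-atomic and the basis for $\lambda C$ is unital.

The next result shows that Definition 3.1 is forced.

**Proposition 4.5.** *Let $K$ have a basis $B$. Suppose that $\nu K$ is composition-generated by cells $e_b$ for $b\in B$, where $e_b$ has top term $b$. Then $e_b$ is an atom for $b$.*

*Proof.* Let $x\ne e_b$ be a cell with top term $b$. We prove that $e_b\prec x$ by induction along $\prec$. The cell $x$ is not a generator, so it has a proper factorisation $(y,m,z)$. The factors have dimension at most $|b|$, and $m<|b|$. Their $|b|$-dimensional terms add up to $b$, so one factor has top term $b$. This factor precedes $x$, and by the inductive hypothesis it is equal to $e_b$ or preceded by $e_b$. ∎

## 5. The adjoint equivalence

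In this section we show that (A) governs generation by atoms and that coherence governs freeness. Until Theorem 5.9, $K$ has a quasi-unital basis. We first examine the factors of a simple cell.

**Proposition 5.1.** *If $(y,m,z)$ is a proper factorisation of an $r$-simple cell $x$, then $m\le r$ and $y,z$ are $r$-simple. In particular, atoms have no proper factorisations.*

*Proof.* The argument is symmetric in the factors, so let $s=\dim z\le\dim y$. We have $m<s$.

Suppose that $s>r+1$. Then $\kappa_sz=0$, and $\kappa_sy=\kappa_sx$ is zero or a basis element. Thus $y$ and $z$ are $(s-1)$-simple. By Proposition 3.4, $\kappa_{s-1}y>0$ and $\kappa_{s-1}z>0$. Hence $\kappa_{s-1}x$ is a sum of at least two basis elements, which is impossible because $s-1\ge r+1$.

Therefore $m<s\le r+1$. It follows that $\kappa_{r+1}z=0$ and $\kappa_{r+1}y=\kappa_{r+1}x$. ∎

**Definition 5.2.** Let $x$ be $r$-simple with $r\ge0$. The graph $G_r(x)$ has the $r$-initial elements of $x$ as vertices. Distinct vertices $a,b$ are *adjacent* if $r>0$ and there is a composite of cells $u\#_{r-1}v$ such that
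$$\{\kappa_ru,\kappa_rv\}=\{a,b\},\qquad d^-_r(u\#_{r-1}v)=d^-_rx.$$

Adjacent vertices are concurrent by (2), since $x^-_r=u^-_r+v^-_r$.

**Proposition 5.3.** *Let $x=y\#_mz$, where $m\le r$ and all three cells are $r$-simple. Then $G_r(y)$ is a subgraph of $G_r(x)$. If $m<r$, then $G_r(z)$ is also a subgraph, and every vertex of $G_r(y)$ is equal or adjacent in $G_r(x)$ to every vertex of $G_r(z)$.*

*Proof.* We have $\kappa_rx=\kappa_ry+\kappa_rz$, with both summands nonnegative. If $m=r$, the assertion follows from $d^-_rx=d^-_ry$.

Let $m<r$. Then $x^-_r=y^-_r+z^-_r$, so vertices of $G_r(y)$ and $G_r(z)$ are vertices of $G_r(x)$. Suppose that $u\#_{r-1}v$ gives an edge of $G_r(y)$, and put $t=d^-_rz$. The cell $(u\#_{r-1}v)\#_mt$ has $r$-source $d^-_rx$. It is equal to $u\#_{r-1}(v\#_{r-1}t)$ if $m=r-1$, and to
$$(u\#_md^-_{r-1}t)\#_{r-1}(v\#_mt)$$
if $m<r-1$. It therefore gives the same edge in $G_r(x)$. Edges of $G_r(z)$ are treated symmetrically.

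Finally, let $a$ and $b$ be distinct vertices of $G_r(y)$ and $G_r(z)$ respectively. Let $u$ and $v$ be the corresponding first factors of $y$ and $z$ from Proposition 3.6. Then $u\#_mv$ is defined and has $r$-source $d^-_rx$. This gives the required edge if $m=r-1$. If $m<r-1$, we use
$$u\#_mv=(u\#_md^-_{r-1}v)\#_{r-1}(d^+_{r-1}u\#_mv).\qquad∎$$

**Theorem 5.4.** *The atoms composition-generate $\nu K$ if and only if the basis is deadlock-free. In that case $\pi\colon\lambda\nu K\to K$ is an isomorphism, and the atoms form a quasi-atomic basis for $\nu K$.*

*Proof.* Assume (A). A cell which is not an atom has index $r\ge0$, so it has a proper factorisation by Propositions 3.4 and 3.6. The factors precede it and have no larger dimension. Induction along $\prec$ shows that the atoms composition-generate.

Conversely, assume that they composition-generate. Let $x$ be $r$-simple with $\dim x>r$. We show by induction along $\prec$ that $G_r(x)$ is non-empty. If $x=\langle b\rangle$, then $b$ is a vertex. Otherwise $x$ has a proper factorisation $(y,m,z)$, to which Proposition 5.1 applies. Either $\dim y>r$, or $m<r$ and $\dim z>r$. In both cases the inductive hypothesis and Proposition 5.3 supply a vertex.

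For the last statement, Proposition 4.2(ii) shows that the classes of the atoms generate the groups and monoids of $\lambda\nu K$. The counit sends these classes bijectively to the basis of $K$, so it is an isomorphism and the atoms form a basis. This basis is quasi-atomic because $\eta\colon\nu K\to\nu\lambda\nu K$ is inverse to $\nu\pi$. ∎

Conditions (B) and (C) can now be combined.

**Proposition 5.5.** *A deadlock-free basis is coherent if and only if $G_r(x)$ is connected whenever $x$ is $r$-simple and $\dim x>r\ge0$.*

*Proof.* Suppose that the basis is coherent. By (C), it is enough to show that concurrent vertices $a,b$ of $G_r(x)$ are adjacent. Since $\varepsilon x^-_0=1$, concurrency forces $r>0$. It also ensures that
$$w=d^-_rx+\bigl(\langle a\rangle-d^-_r\langle a\rangle\bigr)+\bigl(\langle b\rangle-d^-_r\langle b\rangle\bigr)$$
is a cell. We have $d^-_rw=d^-_rx$ and $\kappa_rw=a+b$, and $\kappa_{r-1}w\ge0$ by (1). Since $x$ is $r$-simple, $\min\{|a|,|b|\}=r+1$. Thus $w$ is $(r-1)$-double.

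Using (B) and Proposition 3.6, split off $(r-1)$-initial elements from $w$ one at a time. The remainder stays $(r-1)$-double until $a$ or $b$ has been split off. At that point let $u$ be the composite of the factors removed, and let $v$ be the remainder. Then $w=u\#_{r-1}v$ shows that $a$ and $b$ are adjacent.

Conversely, suppose that the graphs are connected. Then (C) holds because adjacent vertices are concurrent. To prove (B), let $w$ be $(r-1)$-double, with $r\ge1$ and $\kappa_rw=a+b$. The cell $w$ is $r$-simple, and by (1) the vertices of $G_r(w)$ are exactly $a$ and $b$. They must be adjacent, through some composite $u\#_{r-1}v$. This composite has the same $r$-source and $r$-content as $w$, so it equals $w$.

The cells $u$ and $v$ are $(r-1)$-simple. By (A), $u$ has an $(r-1)$-initial element. This element is also $(r-1)$-initial in $w$, because $\kappa_{r-1}v\ge0$ and $d^-_{r-1}u=d^-_{r-1}w$. ∎

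The sufficiency of coherence comes from the following extension of [12, Theorem 5.7].

**Theorem 5.6.** *Suppose that the basis of $K$ is coherent. Let $C$ be composition-generated by $E$, and let $\theta\colon C\to\nu K$ be a morphism which maps $E$ bijectively onto the atoms, preserving dimensions. Then $\theta$ is an isomorphism.*

*Proof.* Let $\xi=\xi_1\#_s\cdots\#_s\xi_k$ be as in Proposition 4.2(i). Composition with a cell of dimension at most $s$ does not alter $s$-contents, so each $\kappa_s\theta\xi_i$ is a basis element. At most one of these has dimension greater than $s+1$. Hence $\theta\xi$ has index $s$.

We prove by induction along $\prec$ that each cell $x$ has exactly one inverse image $\hat x$. If $x$ is an atom, then its inverse images lie in $E$ by the first paragraph, so there is exactly one.

Let $x$ have index $r\ge0$. Cells of dimension at most $r$ precede $x$ and so have unique inverse images. Consequently, for $m\le r$, two elements of $C$ are $\#_m$-composable whenever their images are.

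Each vertex $b$ of $G_r(x)$ gives a proper factorisation $x=y_b\#_rz_b$ by Proposition 3.6, and hence an inverse image $\xi_b=\hat y_b\#_r\hat z_b$. By (A) there is at least one vertex. Moreover, suppose that an inverse image of $x$ has the form $\zeta\#_r\zeta'$, where $\kappa_r\theta\zeta$ is a basis element $b\le\kappa_rx$. Then it equals $\xi_b$, by Proposition 3.6 and the inductive hypothesis. The first paragraph shows that every inverse image of $x$ has this form.

Since $G_r(x)$ is connected, it remains to show that $\xi_a=\xi_b$ when $a$ and $b$ are adjacent. Let the edge be given by $w=u\#_{r-1}v$, with $\kappa_ru=a$ and $\kappa_rv=b$. As $a$ and $b$ are concurrent, we can split off $a$ and then $b$ from $x$. The composite of the two factors removed has the same $r$-source and $r$-content as $w$. Hence $x=w\#_rt$ for some cell $t$.

The cells $u,v,t$ have smaller $r$-contents than $x$, so they precede it. In $C$ the interchange law gives
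$$\begin{aligned}(\hat u\#_{r-1}\hat v)\#_r\hat t&=(\hat u\#_{r-1}d^-_r\hat v)\#_r\bigl[(d^+_r\hat u\#_{r-1}\hat v)\#_r\hat t\,\bigr]\\&=(d^-_r\hat u\#_{r-1}\hat v)\#_r\bigl[(\hat u\#_{r-1}d^+_r\hat v)\#_r\hat t\,\bigr].\end{aligned}$$
The two expressions on the right are $\xi_a$ and $\xi_b$. ∎

For necessity we need to know that, in a free $\omega$-category, the factorisations of a cell are linked by the axioms. We prove this by replacing the cell with several copies of itself.

**Lemma 5.7.** *Suppose that $\nu K$ is freely generated by its atoms. Let $x$ be a cell, and let $\chi$ be a function from the proper factorisations of $x$ to a set $S$ such that*

(a) *$\chi(y\#_mz,m,w)=\chi(y,m,z\#_mw)$ whenever $x=y\#_mz\#_mw$ and $y,z,w\notin(\nu K)_m$;*

(b) *$\chi(y\#_py',m,z\#_pz')=\chi(y\#_mz,p,y'\#_mz')$ whenever $m<p$ and both triples are proper factorisations of $x$.*

*Then $\chi$ is constant.*

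*Proof.* We may assume that $x$ has a proper factorisation. Then $n=\dim x\ge1$, and $x$ is not an atom. Form a set $D$ from $(\nu K)_n$ by replacing $x$ with copies $x_s$ for $s\in S$, and let $\rho\colon D\to(\nu K)_n$ be the projection. Put $d^\alpha_m\xi=d^\alpha_m\rho\xi$ for $m<n$, and $d^\alpha_m\xi=\xi$ for $m\ge n$.

When $d^+_m\xi=d^-_m\zeta$, define $\xi\#_m\zeta$ as follows. It is $\zeta$ if $\xi\in D_m$, and it is $\xi$ if $\zeta\in D_m$. Otherwise it is $\rho\xi\#_m\rho\zeta$, unless this cell is $x$, in which case it is the copy $x_{\chi(\rho\xi,m,\rho\zeta)}$.

The projection preserves the operations and is bijective below dimension $n$. The axioms for sources, targets and identities follow at once. Also, for $l\ge m$, a $\#_m$-composite lies in $D_l$ exactly when its factors do. The two sides of an associativity or interchange equation have the same projection, so we need only compare them when this projection is $x$.

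Associativity for $\#_m$ is trivial if one of the three factors lies in $D_m$, and otherwise it is (a). For interchange, with $m<p$, we must compare
$$(\xi\#_p\xi')\#_m(\zeta\#_p\zeta')\quad\text{and}\quad(\xi\#_m\zeta)\#_p(\xi'\#_m\zeta').$$
If $\xi\#_p\xi'\in D_m$, then $\xi=\xi'\in D_m$ and both sides are $\zeta\#_p\zeta'$. If $\xi\#_m\zeta\in D_p$, then $\xi,\zeta\in D_p$ and both sides are $\xi'\#_m\zeta'$. The cases $\zeta\#_p\zeta'\in D_m$ and $\xi'\#_m\zeta'\in D_p$ are symmetric. In the remaining case both sides project to proper factorisations, and (b) applies. Thus $D$ is an $\omega$-category.

By freeness there is a morphism $\sigma\colon(\nu K)_n\to D$ fixing $(\nu K)_{n-1}$ and the $n$-dimensional atoms, and $\rho\sigma$ is the identity. For every proper factorisation $(y,m,z)$ of $x$ we get
$$\sigma x=\sigma y\#_m\sigma z=x_{\chi(y,m,z)}.$$
Hence $\chi$ is constant. ∎

**Theorem 5.8.** *Let $K$ have a quasi-unital basis. Then $\nu K$ is freely generated by its atoms if and only if the basis is coherent.*

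*Proof.* Suppose that the basis is coherent. The $0$-dimensional cells are atoms. For $n\ge1$, let $C$ be obtained from $(\nu K)_{n-1}$ by freely adjoining the $n$-dimensional atoms, with their given sources and targets. By Theorem 5.4, $C$ is composition-generated by the new elements and the atoms of lower dimension. The $n$-skeleton of $K$ has $(\nu K)_n$ as its $\omega$-category of cells, with the same atoms and contents, so its basis is coherent. By Theorem 5.6 the canonical morphism $C\to(\nu K)_n$ is an isomorphism. This proves freeness.

Conversely, suppose that the atoms generate freely. Theorem 5.4 gives (A). By Proposition 5.5 it suffices to show that $G_r(x)$ is connected when $x$ is $r$-simple and $\dim x>r$. We use induction along $\prec$. The assertion is trivial if $\kappa_rx$ is a basis element, so assume that $x$ has index $r$.

Write $V(y)$ for the vertex set of $G_r(y)$. For $r$-simple $y$ it is non-empty exactly when $\dim y>r$. Given a proper factorisation $(y,m,z)$ of $x$, Proposition 5.1 allows us to define
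$$J(y,m,z)=\begin{cases}V(y)&\text{if }m=r,\\V(y)\cup V(z)&\text{if }m<r.\end{cases}$$
This set is non-empty. By the inductive hypothesis and Proposition 5.3 it lies in a single component of $G_r(x)$, which we call $\chi(y,m,z)$.

We verify the hypotheses of Lemma 5.7 by showing that the two sets $J$ concerned have a common element. By Proposition 5.1, the composition indices in (a) and (b) are at most $r$. All the cells occurring there are $r$-simple, again by Proposition 5.1; in an improper factorisation, one factor is the composite itself and the other lies in $(\nu K)_r$. Proposition 5.3 now gives the following common subsets.

- In (a) with $m=r$, both sets contain $V(y)$.
- In (a) with $m<r$, both contain $V(y)\cup V(z)\cup V(w)$.
- In (b) with $p=r$, both contain $V(y)\cup V(z)$.
- In (b) with $p<r$, both contain $V(y)\cup V(y')\cup V(z)\cup V(z')$.

These subsets are non-empty, because $y$, $x$, $y\#_mz$ and $x$ respectively have dimension greater than $r$.

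Thus $\chi$ is constant. For each vertex $b$ of $G_r(x)$, Proposition 3.6 gives a proper factorisation with $J=\{b\}$. All the vertices therefore lie in one component. ∎

We can now assemble the main theorem.

**Theorem 5.9.** (i) *The functors $\lambda$ and $\nu$ give an adjoint equivalence between the full subcategory of $\omega$-categories with coherent quasi-atomic bases and the full subcategory of augmented directed complexes with coherent quasi-unital bases. Atomic bases correspond to unital bases.*

(ii) *An $\omega$-category $C$ belongs to the first subcategory if and only if $C$ is free and $\eta\colon C\to\nu\lambda C$ is an isomorphism. An augmented directed complex $K$ belongs to the second if and only if $\nu K$ is free and $\pi\colon\lambda\nu K\to K$ is an isomorphism.*

(iii) *An augmented directed complex $K$ has a deadlock-free quasi-unital basis if and only if $\nu K$ has a basis and $\pi\colon\lambda\nu K\to K$ is an isomorphism. In particular, $\nu$ is fully faithful on these complexes.*

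*Proof.* Let $K$ have a deadlock-free quasi-unital basis. By Theorem 5.4, $\pi$ is an isomorphism and the atoms form a quasi-atomic basis for $\nu K$. If the basis of $K$ is coherent, then so is that of $\nu K$, and $\nu K$ is free by Theorem 5.8.

Let $C$ have a coherent quasi-atomic basis. Then $\lambda C$ has a coherent quasi-unital basis, and $\eta$ is an isomorphism by Theorem 5.6. Hence $C$ is free. Together with the remark after Definition 4.4, this proves (i) and the direct implications in (ii) and (iii).

Suppose now that $\pi\colon\lambda\nu K\to K$ is an isomorphism and that $\nu K$ has a basis $E$. The top terms of the members of $E$ then form a basis for $K$. By Proposition 4.5 this basis is quasi-unital and $E$ is its set of atoms. It is deadlock-free by Theorem 5.4. If $E$ generates freely, it is coherent by Theorem 5.8.

Finally, suppose that $C$ is freely generated by $E$ and that $\eta\colon C\to\nu\lambda C$ is an isomorphism. The counit at $\lambda C$ is inverse to $\lambda\eta$. The preceding paragraph therefore applies to $K=\lambda C$ and the generating set $\eta E$. It shows that $E$ is quasi-atomic and coherent. ∎

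## 6. Unital bases

Example 3.13 shows that the sequences in (C) may need intermediate members. We show here that this does not happen for unital bases. The underlying idea is that occurrences of a generator can be told apart when sources are never identities; compare Henry [8].

An *$r$-layering* of an $r$-simple cell $x$ is a decomposition $x=x_1\#_r\cdots\#_rx_k$ in which each $\kappa_rx_i$ is a basis element. A cell of dimension at most $r$ is given the empty layering. For $r>0$, a *transposition* replaces two consecutive factors
$$u\#_{r-1}d^-_rv,\quad d^+_ru\#_{r-1}v\qquad\text{by}\qquad d^-_ru\#_{r-1}v,\quad u\#_{r-1}d^+_rv,$$
or conversely, where $\kappa_ru$ and $\kappa_rv$ are distinct basis elements. There are no transpositions for $r=0$.

**Proposition 6.1.** *If the basis is coherent, then every $r$-simple cell has an $r$-layering, and any two of its $r$-layerings are related by transpositions.*

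*Proof.* Existence follows from (A) and Proposition 3.6. For the second assertion, use induction on $k$. Layerings beginning with the same basis element have the same first factor and the same remainder, so they are related. If $a$ and $b$ are adjacent through $u\#_{r-1}v$, then $x=(u\#_{r-1}v)\#_rt$, as in the proof of Theorem 5.6. A layering of $t$ then extends to two layerings of $x$, beginning with $a$ and with $b$, which differ by a transposition. The assertion follows because $G_r(x)$ is connected. ∎

**Lemma 6.2.** *Let the basis be coherent and unital. If $u\#_{r-1}v$ is a composite of cells with $r\ge1$, then $u^\alpha_{r+1}\wedge v^\beta_{r+1}=0$ for all signs $\alpha,\beta$.*

*Proof.* We use induction on $r$. Suppose that a basis element $q$ occurs in both chains. Replace $u$ and $v$ by the factors with $r$-content $q$ in $r$-layerings of $d^\alpha_{r+1}u$ and $d^\beta_{r+1}v$. This does not change their $(r-1)$-sources and $(r-1)$-targets, so we may assume that $\kappa_ru=\kappa_rv=q$. Then
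$$u\#_{r-1}d^-_rv=d^-_ru\#_{r-1}v,$$
since the two sides have the same $r$-source and $r$-content. On each side, concatenate $(r-1)$-layerings of the two factors. This gives two $(r-1)$-layerings of the same $(r-1)$-simple cell.

By unitality there is a basis element $p\le\partial^-q$. In the first layering, the number of occurrences of $p$ before $q$ is at most $u^-_r(p)-(\partial^-q)(p)$, by (1). In the second it is at least $u^-_r(p)$. By Proposition 6.1, some transposition exchanges $p$ and $q$.

Hence $r\ge2$, and there is a composite $u'\#_{r-2}v'$ with $\{\kappa_{r-1}u',\kappa_{r-1}v'\}=\{p,q\}$. But then $p$ occurs in both $(u')^-_r$ and $(v')^-_r$, contrary to the inductive hypothesis. ∎

**Theorem 6.3.** *Let $K$ have a unital basis. Then $\nu K$ is freely generated by its atoms if and only if (A), (B) and the following condition hold for all $r\ge0$.*

**(C′)** *Any two distinct $r$-initial elements of an $r$-simple cell are concurrent.*

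*Proof.* In view of Theorem 5.8, we must show that a coherent unital basis satisfies (C′). For $r=0$ this holds because a connected graph without edges has only one vertex. Let $r\ge1$, and fix an $r$-dimensional basis element $q$. For $|b|>r$ write $n^\alpha_b=\langle b\rangle^\alpha_r(q)$.

Let $y$ be a cell whose $r$-content is a basis element $b$. We define a function $F_y$ from words of length $y^+_r(q)$ to words of length $y^-_r(q)$, in the alphabet $B\sqcup\{*\}$. If $n^-_b=n^+_b=0$, let $F_y$ be the identity.

Otherwise consider an $(r-1)$-layering of $y$. It contains $b$ once, and the number of occurrences of $q$ is
$$y^-_r(q)-n^-_b=y^+_r(q)-n^+_b.$$
By Lemma 6.2, no transposition exchanges $b$ and $q$. The number $i(y)$ of occurrences of $q$ before $b$ therefore depends only on $y$. Let $F_y$ keep the first $i(y)$ letters, replace the next $n^+_b$ letters by $n^-_b$ copies of $b$, and keep the rest.

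For $t\in(\nu K)_r$, concatenation of layerings gives
$$i(y\#_{r-1}t)=i(y),\qquad i(t\#_{r-1}y)=t^-_r(q)+i(y)$$
whenever these numbers are defined. Thus $F_{y\#_{r-1}t}$ acts as $F_y$ on an initial segment, and $F_{t\#_{r-1}y}$ acts as $F_y$ on a final segment.

Given an $r$-layering $x_1\#_r\cdots\#_rx_k$ of an $r$-simple cell $x$, form the word
$$W=F_{x_1}\circ\cdots\circ F_{x_k}(*\cdots*),$$
of length $x^-_r(q)$. Consider a transposition given by $u$ and $v$. Write a word as $W_1W_2$, with segments of lengths $u^+_r(q)$ and $v^+_r(q)$. The two factors involved send it to $F_u(W_1)F_v(W_2)$, both before and after the transposition. By Proposition 6.1, $W$ depends only on $x$.

If $b$ is $r$-initial in $x$, we may compute $W$ from a layering beginning with $b$. Hence $W$ contains at least $n^-_b$ copies of $b$. For distinct $r$-initial elements $a,b$ it follows that $n^-_a+n^-_b\le x^-_r(q)$. Since $q$ was arbitrary, $a$ and $b$ are concurrent. ∎

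For weakly loop-free bases the criterion becomes a condition on loops.

**Theorem 6.4.** *Let $K$ have a weakly loop-free unital basis. Then $\nu K$ is freely generated by its atoms if and only if the basis is locally loop-free.*

*Proof.* Sufficiency follows from Proposition 3.10 and Theorem 5.8. For necessity, assume coherence and let $x$ be $r$-simple or $r$-double, with $\dim x>r$. Splitting off an $r$-initial element leaves an $r$-simple or $r$-double remainder. By (A) and (B) we can therefore write $x=x_1\#_r\cdots\#_rx_k$, with each $\kappa_rx_i$ a basis element $b_i$. It suffices to exclude $b_j\to_rb_i$ for $i<j$.

Suppose that a basis element $q$ occurs in both $\langle b_j\rangle^+_r$ and $\langle b_i\rangle^-_r$, and put
$$w=d^-_{r+1}(x_i\#_r\cdots\#_rx_j).$$
Then $q\le w^-_r$ by (2). Also, $q$ has a positive coefficient in $\partial\langle b_j\rangle^-_{r+1}$, so $q\le\partial^+c$ for some basis element $c\le\langle b_j\rangle^-_{r+1}\le\kappa_rw$. The chain (3) for $w$ thus has a coefficient of at least $2$. Since $\kappa_rw$ contains no $r$-loop by weak loop-freeness, this contradicts Lemma 3.9. ∎

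## 7. Relations with earlier work

Here we compare coherence with the known sufficient conditions.

By Proposition 3.10, Theorem 5.9 contains Steiner's equivalence. Examples 3.11–3.13 all lie outside it. Example 3.11 also shows that terms of cells need not be sums of distinct basis elements, as they are in [12, Theorem 6.2]. The full answer therefore cannot be expressed in the formalisms whose cells are tables of subsets.

Forest [6] proves that the cells of a torsion-free complex form a free $\omega$-category. He shows that torsion-free complexes include Steiner's loop-free unital complexes and the corrected forms of parity complexes and pasting schemes. The chain complex $K$ of a torsion-free complex has a weakly loop-free unital basis, and Forest's cells are the elements of $\nu K$; compare Lemma 3.9 and Campbell [3]. By Theorem 6.4, torsion-free complexes are locally loop-free.

The converse fails, even among weakly loop-free complexes. In Example 3.12 there is a $2$-dimensional cell with top term
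$$\langle P\rangle^+_2+\langle Q\rangle^-_2=(s'_1+t'_2)+(s_2+t_1),$$
and we have $s'_1\to_1s_2$ and $t_1\to_1t'_2$. Thus $P$ and $Q$ are in torsion in Forest's sense, although $\nu K$ is freely generated by its atoms.

Example 3.12 is adapted from Forest's counterexample to freeness for parity complexes. His complex has the same $2$-skeleton, together with $3$-dimensional elements $P,Q$ such that
$$\partial P=(s'_1+t'_2)-(s_1+t_2),\qquad\partial Q=(s'_2+t'_1)-(s_2+t_1).$$
It satisfies (A) and (C) by Lemma 3.9, so it falls under Theorem 5.9(iii). Condition (B) fails for the cell with $\kappa_1x=P+Q$ and $x^-_1=a_0+b_0$. Thus (B) isolates the part of torsion-freeness which is needed.

Hadzihasanovic and Kessler [7], developing [11], prove that a regular directed complex with frame-acyclic molecules has a free $\omega$-category of molecules. Their condition is imposed one diagram at a time, and local loop-freeness is modelled on it; the term "layering" is also theirs. They identify their $\omega$-category with $\nu K$ under a stronger hypothesis, which makes $K$ loop-free. In general the two $\omega$-categories differ, as happens for a directed cycle together with an isolated vertex, so their freeness theorem is not a special case of ours. Campion [4] and Chanavat [5] prove freeness in a homotopical sense for torsion-free and frame-acyclic complexes respectively. Our results concern only strict $\omega$-categories.

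Finally, initial and concurrent elements correspond to enabled and concurrently enabled transitions in a Petri net. Transpositions of layerings are analogous to the exchanges of transitions studied by Best and Devillers [2].

## 8. The complexity of the criterion

Loop-freeness can be certified by exhibiting a family of partial orderings, whereas coherence quantifies over cells. We conclude by showing that this difference is unavoidable unless $\mathrm{NP}=\mathrm{coNP}$.

We use two known results. Solvability in integers of a finite system of linear equations and inequalities is in NP [9]. The following *bounded tiling problem* is NP-complete [10]. One is given finitely many types of unit square tile with coloured sides, and a colouring of the $4N$ unit segments on the border of an $N\times N$ square. One asks whether the square can be filled with unrotated tiles so that all colours match.

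**Theorem 8.1.** *For complexes $K$ with finite unital bases, given by their boundary matrices, deciding whether $\nu K$ is freely generated by its atoms is coNP-complete. It remains so for complexes of dimension $2$.*

*Proof.* The atoms can be computed in polynomial time. By Theorem 6.3, a failure of freeness is a cell $x$ violating (A), (B) or (C′). To certify one, first specify $r$ and $\kappa_{r+1}x$. For (A) or (B), specify for each $b$ with $|b|>r$ either that $b$ does not occur in $\kappa_rx$, or a basis element $q$ with $x^-_r(q)<\langle b\rangle^-_r(q)$. For (C′), specify the two initial elements and a basis element at which concurrency fails. The remaining requirements are linear equations and inequalities in the coefficients of $x$ and $\kappa_rx$. Hence the problem is in coNP.

For hardness, we construct a complex $K$ from an instance of bounded tiling. Its vertices are the grid points $(i,j)$ with $0\le i,j\le N$, and one further vertex $v$. For each unit segment and each colour, take an edge directed rightwards or upwards. For each unit square and each type of tile, take a $2$-dimensional *tile element*. Its source consists of the bottom and right edges with the colours of the tile, and its target consists of the left and top edges with the colours of the tile.

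Let $p$ be the path along the bottom and right of the border, with the prescribed colours, and let $q$ be the corresponding path along the left and top. Add edges $a,b$ from $(0,0)$ to $v$ and edges $e,f$ from $v$ to $(N,N)$. Finally add $2$-dimensional elements $s,g,h$ with
$$\partial s=b-a,\qquad\partial g=p-(b+e),\qquad\partial h=(a+f)-q.$$
The basis is unital and has polynomial size. The graph has no directed cycles, so there are no $0$-loops, and the $1$-dimensional terms of cells are paths.

A nonnegative combination $t$ of tile elements satisfies $\partial t=q-p$ exactly when it is a solution of the tiling problem. Indeed, the boundary map on the $2$-chains of the uncoloured grid is injective, so the equation forces exactly one tile on each square. The equation then says that the colours match.

Suppose that there is a solution $t$. Then $\partial(s+g+t+h)=f-e$, so there is a cell from $e$ to $f$ with top term $s+g+t+h$. It has no $1$-initial element. Thus (A) fails, and the atoms do not generate $\nu K$.

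Suppose that there is no solution. Along an arrow $\to_1$ between tile elements, the difference $j-i$ of the coordinates of the square increases. The only other arrows run from tile elements to $h$, from $h$ to $s$, from $s$ to $g$, and from $g$ to tile elements. Every $1$-loop therefore contains both $g$ and $h$.

If both occurred in the top term of a cell $x$, the path $x^-_1$ would contain $e$ and the path $x^+_1$ would contain $f$. Then $g$ and $h$ would have coefficient $1$, and neither path would contain a grid edge. The tile part $t$ of the top term would satisfy $p+\partial t-q=0$, giving a solution. Hence the basis is locally loop-free, and the atoms generate $\nu K$ freely. ∎
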